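\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Conclusion}[Theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Thesis}[Theorem]{Thesis}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\univ}{\operatorname{univ}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\rest}{{\restriction}}
\newcommand{\Krs}{\mathfrak K^{rs(p)}}
\newcommand{\Ktf}{\mathfrak K^{rtf}}

\begin{document}

\title[Universal separable $p$-groups]{Universal separable Abelian
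$p$-groups above and below the continuum, under embeddings which need
not be pure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2^{\aleph_0}+\mu^+<\lambda=\cf(\lambda)<\mu^{\aleph_0}$. Shelah
showed that no reduced separable Abelian $p$-group of cardinality
$\lambda$ is universal, provided that a pcf assumption holds or
$\lambda>\beth_\omega$. We drop the proviso and compute the least size of
a universal family, also for reduced torsion free groups. Our main results
carry the theorem below the continuum. There is no universal group in any
uncountable $\lambda<\mathfrak p$, so under Martin's Axiom there is none
in any uncountable $\lambda<2^{\aleph_0}$. Nor is there one in $\aleph_n$,
$n\ge2$, when $\mathfrak d\le\aleph_n<2^{\aleph_0}$. Some hypothesis is
needed: for each regular uncountable $\lambda$ it is consistent that
$\lambda<2^{\aleph_0}$ and a universal group exists in $\lambda$.
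\end{abstract}

\maketitle

\section*{Table of Contents}

\noindent \S0 - INTRODUCTION

\noindent \S1 - THE TEST GROUPS

\noindent \S2 - ABOVE THE CONTINUUM, WITHOUT PCF

\noindent \S3 - BELOW $\mathfrak p$: NON-EXISTENCE IN EVERY UNCOUNTABLE
CARDINAL

\noindent \S4 - NON-EXISTENCE FROM DOMINATING AND UNBOUNDED FAMILIES

\noindent \S5 - PREPARING THE RANGES OF THE EMBEDDINGS

\noindent \S6 - ONE GROUP MAY BE ENOUGH

\noindent \S7 - OPEN PROBLEMS

\noindent REFERENCES

\setcounter{section}{-1}
\section{Introduction}

\noindent{\bf Context.}\quad Groups are Abelian, $p$ is a fixed prime, and
an embedding is any one-to-one homomorphism. The group theory we use is in
\cite{Fu}. Forcing extensions occur only in \S5 and \S6, and no pcf theory
is required.

Let $\Ktf$ be the class of reduced torsion free groups. Let $\Krs$ be the
class of reduced separable $p$-groups, i.e.\ $p$-groups $G$ with
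$\bigcap_np^nG=0$. For either class $\mathfrak K$, let
$\univ(\mathfrak K_\lambda)$ be the least size of a family of members of
cardinality $\le\lambda$ such that each member of cardinality $\le\lambda$
embeds into one of them. So there is a universal member in $\lambda$ iff
this number is $1$.

Suppose $\mu^+<\lambda=\cf(\lambda)<\mu^{\aleph_0}$. Kojman and Shelah
\cite{KjSh:455} proved that neither class has a member universal in
$\lambda$ for \emph{pure} embeddings. The main results of Shelah
\cite[\S3, \S5]{Sh:552} give this for all embeddings, at the price of two
further hypotheses: $\lambda>2^{\aleph_0}$, and a pcf assumption. For
$\Ktf$ both were removed in \cite[\S1]{Sh:622}. For $\Krs$ the pcf
assumption was removed when $\lambda>\beth_\omega$; see $(*)$ in
\cite[\S0]{Sh:622}. For the cardinals $\lambda=\lambda^{\aleph_0}$, where
universals exist, see \cite{Sh:820}.

The restriction $\lambda>2^{\aleph_0}$ for $\Krs$ remained. In
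\cite[\S4]{Sh:552} it is shown consistent that
$\univ(\Krs_\lambda)\le\lambda^+<2^{\aleph_0}$, by a reduction to trees
which uses Martin's Axiom for $\sigma$-centered forcing. Although
\cite[\S0]{Sh:622} describes this case as independent, that construction
gives a family of groups. The existence of a single universal group is
left open at the end of \cite[\S4]{Sh:552}, and the problem is listed in
\cite[\S11]{Sh:552}. Our approach follows

\begin{Thesis}
An embedding which is not pure may shrink distances, but it cannot slow
down convergence. Below the continuum, therefore, universality should be
studied through rates of convergence.
\end{Thesis}

\begin{Theorem}\label{main}
In each of the following cases $\Krs_\lambda$ has no universal member.
\begin{description}
\item[(A)] $2^{\aleph_0}+\mu^+<\lambda=\cf(\lambda)<\mu^{\aleph_0}$. Here
\[\univ(\Krs_\lambda)=\univ(\Ktf_\lambda)=\cf([\mu^{\aleph_0}]^\lambda).\]
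\item[(B)] $\aleph_0<\lambda<\mathfrak p$, with $\lambda$ regular or
singular. Here $\univ(\Krs_\lambda)\ge\mathfrak b$.
\item[(C)] $\aleph_1<\lambda=\cf(\lambda)=\cf([\lambda]^{\aleph_0})$ and
$\mathfrak d\le\lambda<2^{\aleph_0}$. Here
$\univ(\Krs_\lambda)=\cf([2^{\aleph_0}]^\lambda)$.
\item[(D)] $\aleph_1<\lambda=\cf(\lambda)=\cf([\lambda]^{\aleph_0})$ and
$\mathfrak b\le\lambda<\nonM$. Here $\univ(\Krs_\lambda)\ge\nonM$.
\end{description}
\end{Theorem}

The first hypothesis in (C) and (D) holds for $\lambda=\aleph_n$,
$2\le n<\omega$. By (B), the form of Martin's Axiom used in
\cite[\S4]{Sh:552} itself excludes a single universal group.

One would like to have non-existence for every regular $\lambda$ with
$\mu^+<\lambda<\mu^{\aleph_0}$, as for pure embeddings. This is not
provable in ZFC.

\begin{Theorem}\label{con}
Assume GCH, let $\lambda$ be regular and uncountable, and assume
$\square_\lambda$. Then in some forcing extension preserving cofinalities,
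$2^{\aleph_0}=\lambda^+$ and $\Krs_\lambda$ has a universal member.
\end{Theorem}

The assumptions hold in $L$. Thus, for instance, the existence of a
universal member of $\Krs_{\aleph_2}$ is independent of
$\mathrm{ZFC}+2^{\aleph_0}=\aleph_3$, although by \cite{KjSh:455} this
theory refutes the existence of one for pure embeddings.

In \S1 we define the groups used in all the non-existence proofs.

In \S2 we prove (A). The invariants are the club guessing invariants of
\cite{KjSh:447}, \cite{KjSh:455}. The pcf assumption of \cite{Sh:552}
served to guess infinitely many values of an embedding. We recover such
values from the support of one element instead.

In \S3 we prove (B). No club guessing is used, which is why $\aleph_1$ and
singular cardinals are included. We rely on the known fact that small
functions on the reals are countable unions of continuous ones; see
\cite{Bn}, and \cite{Ku} for its use together with Sierpi\'nski's covering
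of $\omega_1\times\omega_1$.

In \S4 we prove (C) and (D), by recognizing the partial sums of a series
which converges fast enough.

In \S5 and \S6 we prove Theorem \ref{con}. The plan of embedding each
structure into its own part of one generic structure comes from
\cite{Me}, \cite{Sh:175a}; see also \cite[\S4]{Sh:552}. Here an embedding
is coded by a real, which reappears in the groups to be embedded later, and
our proof needs more than almost disjointness of the ranges. We obtain it
by combining the forcing of Baumgartner \cite{Ba} with Todorcevic's
function $\rho$ (for a related use of $\rho$ see \cite{Ko}).

In \S7 we list what we could not do. In particular, for singular
$\lambda>2^{\aleph_0}$ we still need a covering assumption, as in
\cite[\S8]{Sh:552}. Above the continuum we do not treat the case excluded
by the hypothesis $\mu^+<\lambda$.

\begin{Notation}
The letters $\kappa,\lambda,\mu,\nu,\theta$ denote infinite cardinals, and
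$\cf([\nu]^\lambda)$ is the cofinality of $[\nu]^\lambda$ under inclusion.
We write $\cov(\lambda,\kappa^+,\kappa^+,\kappa)$ for the least size of a
family $\mathcal P\subseteq[\lambda]^{\le\kappa}$ such that each set in
$[\lambda]^{\le\kappa}$ is covered by fewer than $\kappa$ members of
$\mathcal P$. ``Increasing'' means strictly increasing for sequences of
ordinals. For $\mathfrak p\le\mathfrak b\le\mathfrak d$ and $\nonM$ see
\cite{BJ}. In forcing, $r\le q$ means that $r$ is stronger.

$R$ is the ring of rationals with denominator prime to $p$, and
\[T=\{x\in{}^\omega(\mathbb Q/R):x\text{ has finite order and }
p^{n+1}x(n)=0\text{ for all }n\}.\]
Members of $p^nT$ vanish below $n$, so every subgroup of $T$ is in $\Krs$.
\end{Notation}

\section{The test groups}

\begin{Definition}\label{test}
Let $E$ be a set and $k:E\to\omega$. A \emph{string} is a sequence
$\bar e=\langle e_n:n<\omega\rangle$ from $E$ along which $k$ is
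increasing. Let $R_e=R/p^{k(e)+1}R$ when we deal with $\Krs$, and $R_e=R$
when we deal with $\Ktf$. For a set $S$ of strings, $G(E,S)$ is the
$R$-submodule of $\prod_{e\in E}R_e\,e$ generated by $E$ and the elements
\[\sum_{n\ge j}p^{k(e_n)-k(e_j)}e_n\qquad(\bar e\in S,\ j<\omega).\]
We write $b(e)=p^{k(e)}e$ and $x(\bar e)=\sum_nb(e_n)$.
\end{Definition}

In the first case the displayed element is annihilated by
$p^{k(e_j)+1}$. So in both cases $G=G(E,S)$ is in the relevant class. Also
$b(e)\ne0$, and for $\bar e\in S$
\begin{equation}\label{tail}
x(\bar e)-\sum_{n<j}b(e_n)\in p^{k(e_j)}G.
\end{equation}

The next two facts are standard.

\begin{Fact}\label{alg}
\begin{enumerate}
\item Suppose $\bigcap_np^nH=0$. There are homomorphisms $\pi_i$ $(i\in I)$
separating the points of $H$, each into a finite cyclic $p$-group or into
the $p$-adic integers, such that $\supp(x)=\{i:\pi_i(x)\ne0\}$ is
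countable for every $x\in H$.
\item Every $H\in\Krs$ of cardinality $\le2^{\aleph_0}$ embeds into $T$.
\item For both classes,
$\univ(\mathfrak K_\lambda)\le\cf([\lambda^{\aleph_0}]^\lambda)$.
\item Equality holds in (3) if there are $G_a\in\mathfrak K$
$(a<\lambda^{\aleph_0})$ of cardinality $\le\lambda$ such that each
$H\in\mathfrak K$ of cardinality $\le\lambda$ embeds $G_a$ for at most
$\lambda$ many $a$.
\end{enumerate}
\end{Fact}

\begin{proof}
1) Let $B=\bigoplus_{i\in I}\langle b_i\rangle$ be a $p$-basic subgroup of
$H$, so that $H/p^nH\cong B/p^nB$ naturally. Then $H$ embeds into
$\varprojlim B/p^nB$. Take the coordinate maps. For each $x$ and $n$, only
finitely many coordinates of $x$ are non-zero modulo $p^n$.

2) $H/p^nH$ is a direct sum of at most $2^{\aleph_0}$ cyclic groups, so it
embeds into ${}^\omega(\mathbb Z/p^n\mathbb Z)$. Hence countably many
homomorphisms $H\to\mathbb Q/R$ with finite range separate points. List
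them, inserting zero maps, so that $p^{n+1}$ annihilates the $n$-th one.

3) Some $W\in\mathfrak K$ of cardinality $\lambda^{\aleph_0}$ embeds all
members of cardinality $\le\lambda$. For $\Krs$ take the torsion part of
$\prod_n\bigoplus_\lambda\mathbb Z/p^n\mathbb Z$. For $\Ktf$ take the
product, over all primes $\ell$, of the $\ell$-adic completions of
$\bigoplus_\lambda\mathbb Z$. Now use the subgroups generated by the sets
in a cofinal subfamily of $[W]^\lambda$.

4) For $A\in[\lambda^{\aleph_0}]^\lambda$, some member of a universal
family embeds $\bigoplus_{a\in A}G_a$. So the sets
$\{a:G_a\text{ embeds into }H\}$, for $H$ in the family, are cofinal.
\end{proof}

\begin{Fact}[Shelah {\cite[Ch.~III]{Sh:g}}]\label{guess}
If $\mu^+<\kappa=\cf(\kappa)$, then there is a set $\mathcal C$ of at most
$\kappa$ increasing functions $c:\mu\to\kappa$ such that every club of
$\kappa$ includes the range of one of them.
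\end{Fact}

\begin{proof}
For $\delta<\kappa$ of cofinality $\mu^+$ fix a club $C_\delta$ of $\delta$
of order type $\mu^+$. For a club $D$ of $\kappa$ let
\[C_\delta[D]=\{\max(D\cap(\alpha+1)):\alpha\in C_\delta,\
\alpha\ge\min D\}.\]
Let $\mathcal C(D)$ consist of the enumerations of the first $\mu$ elements
of those sets $C_\delta[D]$ which have at least $\mu$ elements. If no
$\mathcal C(D)$ works, choose decreasing clubs $D_i$ $(i<\mu^+)$ such that
$D_{i+1}$ witnesses the failure of $\mathcal C(D_i)$. Let $\delta$ be a
limit point of $D=\bigcap_iD_i$ of cofinality $\mu^+$, and take
$\beta<\delta$ with $|C_\delta\cap D\cap\beta|=\mu$. For each
$\alpha\in C_\delta\cap\beta$, the ordinal $\max(D_i\cap(\alpha+1))$ is
eventually constant or eventually undefined. So for large $i$ the first
$\mu$ elements of $C_\delta[D_i]$ lie in $D_{i+1}$, a contradiction.
\end{proof}

\section{Above the continuum, without pcf}

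We arrange that the terms of some series are sent to elements with disjoint
supports. Then the image of the sum determines a small set containing the
images of all the terms.

\begin{Lemma}\label{above}
Let $\mathfrak K$ be $\Krs$ or $\Ktf$. Assume
\begin{description}
\item[(a)] $(2^{\aleph_0})^++\mu^+<\kappa=\cf(\kappa)\le\lambda$,
\item[(b)] $\nu=\lambda+\cov(\lambda,\kappa^+,\kappa^+,\kappa)$.
\end{description}
Then there are $G_a\in\mathfrak K$ of cardinality $\kappa$, for increasing
$a:\omega\to\mu$, such that each $H\in\mathfrak K$ of cardinality
$\le\lambda$ embeds $G_a$ for at most $\nu$ many $a$.
\end{Lemma}

\begin{proof}
Let $\theta=(2^{\aleph_0})^+$, so $\theta^{\aleph_0}=\theta<\kappa$, and
take $\mathcal C$ from \ref{guess}. Let
\[E=\{e_{\alpha,n,j}:\alpha<\kappa,\ n<\omega,\ j<\theta\},\qquad
k(e_{\alpha,n,j})=n.\]
Let $G_a=G(E,S_a)$, where $S_a$ consists of the strings
\[\bar e_{c,u}=\langle e_{c(a(n)),n,u(n)}:n<\omega\rangle\qquad
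(c\in\mathcal C,\ u\in{}^\omega\theta).\]

Fix $H$. In the torsion free case replace $H$ by the subgroup of elements
divisible by all integers prime to $p$. This is an $R$-module containing
every homomorphic image of any $G_a$ in $H$. So in both cases we may assume
$\bigcap_np^nH=0$ and use \ref{alg}(1). For $w\in H$ let
\[Z(w)=\{z\in H:\supp(z)\subseteq\supp(w)\},\]
a set of cardinality $\le2^{\aleph_0}$. Let
$\mathcal P\subseteq[H]^{\le\kappa}$ witness the covering number in (b).
For $Y\in\mathcal P$ fix a one-to-one
$\iota_Y:\bigcup_{w\in Y}Z(w)\to\kappa$. For $w\in Y$ and $c\in\mathcal C$
let
\[\inv(Y,w,c)=\{i<\mu:c(i)\le\iota_Y(z)<c(i+1)
\text{ for some }z\in Z(w)\}.\]
There are at most $\nu$ such sets, each of cardinality $\le2^{\aleph_0}$.
So it suffices to show that if $h$ embeds $G_a$ into $H$, then one of them
includes $\Rang(a)$.

For $\alpha<\kappa$ let
\[X_\alpha=\{h(b(e_{\alpha,n,j})-b(e_{\alpha,n,j'})):
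n<\omega,\ j\ne j'\}.\]
These sets are pairwise disjoint and have cardinality $\theta$.
\begin{description}
\item[$(*)$] For each $c\in\mathcal C$ there is $w_c\in H$ such that
$Z(w_c)$ meets $X_{c(a(n))}$ for every $n$.
\end{description}
[Why? By induction on $n$ choose $u(n)\ne v(n)$ such that
\[z_n=h\bigl(b(e_{c(a(n)),n,u(n)})-b(e_{c(a(n)),n,v(n)})\bigr)\]
has support disjoint from the countable set $\bigcup_{m<n}\supp(z_m)$. This
is possible because elements of $H$ have at most $2^{\aleph_0}<\theta$
different restrictions to that set. Let
$w_c=h(x(\bar e_{c,u})-x(\bar e_{c,v}))$. By \eqref{tail}, $\pi_i(w_c)$ is
the $p$-adic sum of the $\pi_i(z_n)$, and at most one of these is non-zero.
Hence $\supp(w_c)=\bigcup_n\supp(z_n)$, so every $z_n$ is in $Z(w_c)$.]

Cover $\{w_c:c\in\mathcal C\}$ by a family $\mathcal P'\subseteq\mathcal P$
of size $<\kappa$. For a club of $\gamma<\kappa$ we have
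\[\alpha<\gamma\iff\iota_Y(z)<\gamma\]
whenever $Y\in\mathcal P'$, $\alpha<\kappa$ and
$z\in X_\alpha\cap\operatorname{Dom}(\iota_Y)$. Choose $c\in\mathcal C$
with range in this club, and then $Y\in\mathcal P'$ containing $w_c$. If
$z\in Z(w_c)\cap X_{c(a(n))}$, then $c(a(n))\le\iota_Y(z)<c(a(n)+1)$. By
$(*)$, $\Rang(a)\subseteq\inv(Y,w_c,c)$.
\end{proof}

\begin{Conclusion}\label{aboveC}
Assume $2^{\aleph_0}+\mu^+<\lambda<\mu^{\aleph_0}$.
\begin{enumerate}
\item If $\lambda$ is regular, the conclusion of \ref{main}(A) holds.
\item If $\cov(\lambda,\kappa^+,\kappa^+,\kappa)<\mu^{\aleph_0}$ for some
regular $\kappa\in(\mu^+,\lambda]$, then
$\univ(\mathfrak K_\lambda)\ge\mu^{\aleph_0}$ for both classes.
\end{enumerate}
\end{Conclusion}

\begin{proof}
For $\theta=(2^{\aleph_0})^+$ we have
$\theta^{\aleph_0}=\theta\le\lambda<\mu^{\aleph_0}$, hence $\theta<\mu$. So
\ref{above} applies, and (2) follows. For (1) take $\kappa=\lambda$. The
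covering number is then $1$, and we use \ref{alg}(4) and
$\lambda^{\aleph_0}=\mu^{\aleph_0}$.
\end{proof}

\section{Below $\mathfrak p$: non-existence in every uncountable cardinal}

Supports are useless inside $T$, where all elements may have the same
support. Instead we invert an embedding on an uncountable set, by a
function from a short list fixed in advance. We then bound the moduli of
continuity of the functions on the list.

\begin{Claim}\label{label}
For every set $H$ of cardinality $\lambda\ge\aleph_1$ there is a family
$\mathcal G$ of at most $\lambda$ functions from $H$ to $\omega_1$ with the
following property. If $f:\omega_1\to H$ is one-to-one, then for some
$g\in\mathcal G$ we have $g(f(\alpha))=\alpha$ for uncountably many
$\alpha$.
\end{Claim}

\begin{proof}
Assume $H=\lambda$. For each $\gamma\le\lambda$ of cofinality $\omega_1$
fix an increasing cofinal $c_\gamma:\omega_1\to\gamma$. For $\xi<\gamma$
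let $i_\gamma(\xi)=\min\{i:\xi<c_\gamma(i)\}$. Choose functions
$g_{\gamma,n}:\lambda\to\omega_1$ with
\[\{g_{\gamma,n}(\xi):n<\omega\}=i_\gamma(\xi)+1\qquad(\xi<\gamma),\]
and let $\mathcal G$ consist of all the $g_{\gamma,n}$.

Given $f$, let $\gamma$ be least such that $S=\{\alpha:f(\alpha)<\gamma\}$
is stationary. As $f$ is one-to-one, $\gamma$ is a limit ordinal. By
minimality, $f[S]$ is cofinal in $\gamma$ and $\cf(\gamma)\ne\omega$, so
$\cf(\gamma)=\omega_1$. By Fodor's lemma and minimality again,
$\{\alpha\in S:i_\gamma(f(\alpha))<\alpha\}$ is not stationary. Each of the
remaining $\alpha\in S$ equals $g_{\gamma,n}(f(\alpha))$ for some $n$, and
one $n$ serves for uncountably many of them.
\end{proof}

\begin{Claim}\label{modulus}
Let $H\subseteq T$, $|H|<\mathfrak p$ and $g:H\to{}^\omega2$. There are
$r\in{}^\omega\omega$ and $m:H\to\omega$ such that for $x,x'\in H$ and
$j\ge m(x),m(x')$,
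\[x\rest r(j)=x'\rest r(j)\quad\Rightarrow\quad g(x)(j)=g(x')(j).\]
\end{Claim}

\begin{proof}
A condition consists of a finite $F\subseteq H$ and a finite sequence
$\langle(r(j),\psi_j):j<l\rangle$, where $\psi_j$ maps the finite set
$\{x\rest r(j):x\in T\}$ to $2$. An extension enlarges $F$ and lengthens
the sequence, subject to
\[\psi_j(x\rest r(j))=g(x)(j)\]
for each new $j$ and each $x$ in the old $F$. Finitely many conditions with
the same sequence have a common extension, so the order is
$\sigma$-centered. Any $x$ can be added to $F$. The sequence can be
lengthened by choosing $r(l)$ large enough to separate the members of $F$.
By Bell's theorem \cite{Be}, a $\sigma$-centered order has a filter meeting
any fewer than $\mathfrak p$ given dense sets. We obtain an infinite
sequence such that each $x\in H$ satisfies the displayed equation for all
$j$ from some $m(x)$ on.
\end{proof}

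\begin{Theorem}\label{belowp}
Assume $\aleph_0<\lambda<\mathfrak p$. Given fewer than $\mathfrak b$
members of $\Krs$ of cardinality $\le\lambda$, some $G\in\Krs$ of
cardinality $\aleph_1$ embeds into none of them. So \ref{main}(B) holds.
\end{Theorem}

\begin{proof}
We may assume that the given groups are uncountable and, by \ref{alg}(2),
that they are subgroups of $T$. Fix distinct $z_\alpha\in{}^\omega2$ for
$\alpha<\omega_1$. For each given $H$ take $\mathcal G_H$ from \ref{label}.
For $g\in\mathcal G_H$ apply \ref{modulus} to the map $x\mapsto z_{g(x)}$,
obtaining $r_g$ and $m_g$. Altogether there are fewer than $\mathfrak b$
functions $r_g$. Let $s\in{}^\omega\omega$ be increasing and eventually
dominate each of them.

Let $E=\{e_t:t\in{}^{j+1}2,\ j<\omega\}$, with $k(e_t)=s(j)$ for
$t\in{}^{j+1}2$. Let
\[\bar e_\alpha=\langle e_{z_\alpha\rest(j+1)}:j<\omega\rangle,\qquad
G=G(E,\{\bar e_\alpha:\alpha<\omega_1\}).\]
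Suppose $h$ embeds $G$ into one of the groups $H$, and put
$f(\alpha)=h(x(\bar e_\alpha))$. There are $g\in\mathcal G_H$, $m<\omega$
and an uncountable $W\subseteq\omega_1$ such that $g(f(\alpha))=\alpha$ and
$m_g(f(\alpha))=m$ for all $\alpha\in W$.

As $W$ is infinite, we can choose distinct $\alpha,\beta\in W$ such that
the first place $j$ at which $z_\alpha$ and $z_\beta$ differ satisfies
$j\ge m$ and $s(j)\ge r_g(j)$. By \eqref{tail},
$x(\bar e_\alpha)-x(\bar e_\beta)\in p^{s(j)}G$. Hence $f(\alpha)$ and
$f(\beta)$ agree below $s(j)$. By the choice of $r_g$ we get
$z_\alpha(j)=z_\beta(j)$, a contradiction.
\end{proof}

\begin{Conclusion}
Under Martin's Axiom, $\univ(\Krs_\lambda)=2^{\aleph_0}$ for every
$\lambda$ with $\aleph_0<\lambda<2^{\aleph_0}$.
\end{Conclusion}

\begin{proof}
Here $\mathfrak p=\mathfrak b=2^\lambda=2^{\aleph_0}$. Use \ref{belowp} and
\ref{alg}(3).
\end{proof}

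\section{Non-existence from dominating and unbounded families}

In \S3 one rate of convergence was chosen after the target group. Now we
put $\lambda$ rates into the test group, and choose among them after the
embedding is given.

\begin{Lemma}\label{fast}
Assume $\aleph_1<\lambda=\cf(\lambda)=\cf([\lambda]^{\aleph_0})$, and let
$\mathcal K$ be a set of at most $\lambda$ increasing sequences
$\bar k\in{}^\omega\omega$. There are $G_a\in\Krs$ of cardinality
$\lambda$, for increasing $a\in{}^\omega\omega$, with the following
property. For each $H\in\Krs$ of cardinality $\le\lambda$ there is
$\mathcal D_H\subseteq{}^\omega\omega$ of cardinality $\le\lambda$ such
that
\begin{description}
\item[$(*)$] if $G_a$ embeds into $H$, then there is $F\in{}^\omega\omega$
such that for each $\bar k\in\mathcal K$ some $d\in\mathcal D_H$ satisfies
\[(\forall n)\,[\,k_{n+1}\ge F(k_n)\ \Rightarrow\ d(n)=a(n)\,].\]
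\end{description}
\end{Lemma}

\begin{proof}
Take $\mathcal C$ from \ref{guess} with $\mu=\aleph_0$ and
$\kappa=\lambda$. Let $E=\{e_{\alpha,l}:\alpha<\lambda,\ l<\omega\}$ and
$k(e_{\alpha,l})=l$. Let $G_a$ be the group of \ref{test} for the strings
\[\bar e_{c,\bar k}=\langle e_{c(a(n)),k_n}:n<\omega\rangle\qquad
(c\in\mathcal C,\ \bar k\in\mathcal K).\]

Assume that the elements of $H$ are ordinals below $\lambda$. Fix a cofinal
$\mathcal Q\subseteq[H]^{\le\aleph_0}$ of size $\le\lambda$, and list each
$Q\in\mathcal Q$ in order type $\le\omega$. To each
$(c,Q,\bar k,w)\in\mathcal C\times\mathcal Q\times\mathcal K\times H$
attach the following function $d$. Let $z$ be the first element on the list
of $Q$ with $z-w\in p^{k_{n+1}}H$, and let $d(n)$ be the $i$ with
$c(i)\le z<c(i+1)$. If there is no such $z$ or $i$, let $d(n)=0$. Let
$\mathcal D_H$ be the set of these functions.

Suppose $h$ embeds $G_a$ into $H$. For $\gamma\le\lambda$ let $B_\gamma$ be
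the subgroup generated by the $b(e_{\alpha,l})$ with $\alpha<\gamma$. For a
club of $\gamma<\lambda$, an element $x\in B_\lambda$ lies in $B_\gamma$
iff $h(x)<\gamma$. Choose $c\in\mathcal C$ with range in this club. For a
finite increasing sequence $t=\langle l_0,\dots,l_n\rangle$ let
\[z_t=h\Bigl(\sum_{i\le n}b(e_{c(a(i)),l_i})\Bigr).\]
The sum is in $B_{c(a(n)+1)}\setminus B_{c(a(n))}$, so
$c(a(n))\le z_t<c(a(n)+1)$.

Choose $Q\in\mathcal Q$ containing every $z_t$. Only finitely many $t$ have
a given last entry $l$, and $H$ has no non-zero element of infinite height.
So we can choose $F(l)$ such that $z-z_t\notin p^{F(l)}H$ whenever $t$ ends
with $l$ and $z$ precedes $z_t$ on the list of $Q$.

Given $\bar k\in\mathcal K$, let $w=h(x(\bar e_{c,\bar k}))$ and let $d$ be
attached to $(c,Q,\bar k,w)$. Put $t=\bar k\rest(n+1)$. By \eqref{tail},
$z_t-w\in p^{k_{n+1}}H$. If $k_{n+1}\ge F(k_n)$, no earlier element of $Q$
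has this property, and so $d(n)=a(n)$.
\end{proof}

\begin{proof}[Proof of \ref{main}(C)]
Fix a family of $\mathfrak d$ functions $g$ such that every function in
${}^\omega\omega$ is everywhere below one of them. For each $g$ put in
$\mathcal K$ the sequence $k_0=0$, $k_{n+1}=k_n+g(k_n)+1$. By $(*)$, if
$G_a$ embeds into $H$ then $a\in\mathcal D_H$. Now apply \ref{alg}(4).
\end{proof}

\begin{proof}[Proof of \ref{main}(D)]
Let $\mathcal K$ be an unbounded family of $\mathfrak b$ increasing
sequences. In $(*)$ we may assume that $F$ is increasing and $F(l)>l$. If
$k_{n+1}<F(k_n)$ for all large $n$, then $k_n\le F^n(n)$ for all large $n$,
where $F^n$ is the $n$-th iterate. This fails for some
$\bar k\in\mathcal K$. Hence, if $G_a$ embeds into $H$, then $a$ agrees
infinitely often with a member of $\mathcal D_H$.

Given fewer than $\nonM$ groups $H$, the union $\mathcal D$ of the sets
$\mathcal D_H$ has size $<\nonM$. Fix $\pi:\omega\to\omega$ taking every
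value infinitely often. For any fewer than $\nonM$ functions there is a
function eventually different from each of them \cite[\S2.4]{BJ}. Let $a'$
be eventually different from $\pi\circ d$ for all $d\in\mathcal D$, and
take an increasing $a$ with $\pi\circ a=a'$. Then $G_a$ embeds into none of
the groups.
\end{proof}

\section{Preparing the ranges of the embeddings}

In this section we assume the hypotheses of Theorem \ref{con}. Fix a
$\square_\lambda$-sequence $\bar C=\langle C_\xi:\xi<\lambda^+\rangle$ with
$C_{\xi+1}=\{\xi\}$.

\begin{Fact}[Todorcevic {\cite[\S7.3]{To}}]\label{rho}
The function $\rho:[\lambda^+]^2\to\lambda$ derived from $\bar C$, extended
by $\rho(\eta,\eta)=0$, satisfies the following for $\eta<\xi<\zeta$ and
$\gamma<\lambda$:
\begin{description}
\item[(a)] $|\{\eta'<\xi:\rho(\eta',\xi)\le\gamma\}|<\lambda$,
\item[(b)] $\rho(\eta,\zeta)\le\max\{\rho(\eta,\xi),\rho(\xi,\zeta)\}$,
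\item[(c)] $\rho(\eta,\min(C_\xi\setminus\eta))\le\rho(\eta,\xi)$,
\item[(d)] if $\xi$ is a limit point of $C_\zeta$, then
$\rho(\eta,\xi)=\rho(\eta,\zeta)$.
\end{description}
\end{Fact}

For $\gamma\le\lambda$ and $s\subseteq\lambda^+$ let
\[\Sigma(\xi,\gamma)=\{\xi\}\cup\{\eta<\xi:\rho(\eta,\xi)<\gamma\},\qquad
\Sigma(s,\gamma)=\bigcup_{\xi\in s}\Sigma(\xi,\gamma).\]
As $\gamma$ grows, $\Sigma(\xi,\gamma)$ grows continuously from $\{\xi\}$
to $\xi+1$. By (b), $\eta\in\Sigma(\xi,\gamma)$ implies
$\Sigma(\eta,\gamma)\subseteq\Sigma(\xi,\gamma)$.

\begin{Lemma}\label{prep}
In some extension preserving cofinalities, $2^\lambda=\lambda^+$ and there
are unbounded sets $A_\xi\subseteq\lambda$ $(\xi<\lambda^+)$ such that
\begin{description}
\item[$(\otimes)$] for every finite $s\subseteq\lambda^+$, the set
$\{\eta\in\Sigma(s,\gamma):\gamma\in A_\eta\}$ is countable for all
$\gamma<\lambda$, and has at most one element for all but countably many
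$\gamma$.
\end{description}
\end{Lemma}

The chain conditions rest on the following claim. Its proof also works in
any forcing extension. Here and below $\chi$ is a large regular cardinal.

\begin{Claim}\label{trace}
Let $\bar C\in M\prec(\mathcal H(\chi),\in)$ and
$\xi\le\zeta\in M\cap\lambda^+$. There is a finite
$F(\xi)\subseteq M\cap\lambda^+$, equal to $\{\xi\}$ if $\xi\in M$, such
that
\[\Sigma(\xi,\gamma)\cap M\subseteq\Sigma(F(\xi),\gamma)\qquad
\text{for all }\gamma<\lambda.\]
\end{Claim}

\begin{proof}
By induction on $\xi$. Assume $\xi\notin M$, and let
\[S=\{\min(C_\xi\setminus\eta):\eta\in M\cap\xi\}.\]
If $S$ is finite, then by (c) we can take
$F(\xi)=\bigcup_{\xi'\in S}F(\xi')$.

Otherwise let $\delta\le\xi$ be the largest limit point of $S$, so that
$S\setminus\delta$ is finite. Then $\delta$ is a limit of points of $C_\xi$
and of points of $M$. Let $\delta^*\le\zeta$ be the least ordinal in $M$
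which is $\ge\delta$. If $\delta^*>\delta$, then by elementarity $\delta$
is a limit point of $C_{\delta^*}$. So by (d),
$\rho(\eta,\xi)=\rho(\eta,\delta)=\rho(\eta,\delta^*)$ for $\eta<\delta$.
Using (c) for $\eta\ge\delta$, we can take
$F(\xi)=\{\delta^*\}\cup\bigcup_{\xi'\in S\setminus\delta}F(\xi')$.
\end{proof}

\begin{proof}[Proof of \ref{prep}]
For $m\subseteq\lambda^+\times\lambda$ write
\[m[s,\gamma]=\{(\eta,\gamma)\in m:\eta\in\Sigma(s,\gamma)\}.\]
Let $\tau$ and $\theta$ range over the regular cardinals in
$[\aleph_1,\lambda]$. Let $\mathbb S_\tau$ consist of the triples $(s,d,m)$
with $s\in[\lambda^+]^{<\tau}$, $d\in[\lambda]^{<\tau}$ and
$m\subseteq s\times d$. Put $(s',d',m')\le(s,d,m)$ if $s\subseteq s'$,
$d\subseteq d'$, $m\subseteq m'$ and
\begin{description}
\item[$(\alpha)$] $m'[s,\gamma]=m[s,\gamma]$ for $\gamma\in d$,
\item[$(\beta)$] $|m'[s,\gamma]|\le1$ for $\gamma\in\lambda\setminus d$.
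\end{description}
This is a partial order. The union of a decreasing sequence of length
$<\tau$ is a lower bound for it. Enlarging $s$ and $d$ alone gives an
extension.

Let $\mathbb S$ consist of the sequences
$q=\langle(s_\tau,d_\tau,m_\tau)\rangle_\tau\in\prod_\tau\mathbb S_\tau$ in
which all three components are $\subseteq$-non-decreasing in $\tau$,
ordered coordinatewise. Define $\mathbb S_{\le\theta}$ and
$\mathbb S_{>\theta}$ by restricting the range of $\tau$. A member of
$\mathbb S_{\le\theta}$ is coded by a set of size $<\theta$: list the
elements of its last triple, each with the first coordinate at which it
occurs. Thus $|\mathbb S|=\lambda^+$. Also $\mathbb S$ is $\sigma$-closed,
and in $\mathbb S_{>\theta}$ decreasing sequences of length $\le\theta$
have lower bounds.

\medskip\noindent{\bf Fact A.} $\mathbb S$, and each $\mathbb S_{>\theta}$
with $\theta<\lambda$, satisfies the $\lambda^+$-c.c.

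\noindent[Why? Given $\lambda^+$ conditions, we may assume that they have
the same sequence $\langle d_\tau\rangle_\tau$. The sets
$\Sigma(s_\lambda,\sup d_\lambda)$ have size $<\lambda$, so we may assume
that they form a $\Delta$-system with root $s^*$. We may also assume that
$\langle m_\tau\cap(s^*\times\lambda)\rangle_\tau$ is the same for all the
conditions. The coordinatewise union of two of them then extends both.]

\medskip
Fix $\theta<\lambda$ and force with $\mathbb S_{>\theta}$. Let $m^*$ be the
union of the sets $m_{\theta^+}$ in the generic filter, and let
$\mathbb S'=\{q\in\mathbb S_{\le\theta}:m_\theta^q\subseteq m^*\}$. Then
$\mathbb S$ embeds densely into $\mathbb S_{>\theta}*\dot{\mathbb S}'$.
Indeed, by closure we can strengthen the first factor so that it decides
the second and $m_\theta\subseteq m_{\theta^+}$; then we enlarge the sets
$s_\tau,d_\tau$ for $\tau>\theta$. In the extension by
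$\mathbb S_{>\theta}$ we have $\theta^{<\theta}=\theta$. By density and
$(\alpha),(\beta)$ we also have
\begin{description}
\item[$(*)$] if $s\in[\lambda^+]^{\le\theta}$, then
$|m^*[s,\gamma]|\le\theta$ for all $\gamma$, and $|m^*[s,\gamma]|\le1$ for
all but at most $\theta$ many $\gamma$.
\end{description}

\noindent{\bf Fact B.} In this extension $\mathbb S'$ satisfies the
$\theta^+$-c.c.

\noindent[Why? Suppose $I$ is an antichain of size $\theta^+$. By Fact A,
all sets $s_\tau$ occurring in $I$ are included in some $\zeta<\lambda^+$.
Take $M\prec(\mathcal H(\chi),\in)$ of cardinality $\theta$, closed under
sequences of length $<\theta$, including $\theta+1$ and containing
$I,\zeta,m^*,\bar C,\mathbb S'$. Choose $q\in I\setminus M$. Using
\ref{trace}, define $\bar q$ by replacing each triple $(s,d,m)$ of $q$ by
\[(\bar s,\bar d,\bar m)=\Bigl(\bigcup_{\xi\in s}F(\xi),\ d\cap M,\
m\cap M\Bigr).\]
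Then $\bar q\in\mathbb S'\cap M$. We show that every $r\le\bar q$ in
$\mathbb S'\cap M$ is compatible with $q$, the coordinatewise union being a
common extension. Fix a coordinate, let $(s',d',m')$ be the triple of $r$
there, and put $m''=m\cup m'$. Note that $s',d',m'\subseteq M$.

First we check that the union extends $r$. If $\gamma\in M$, then
$m^*[s',\gamma]\subseteq M$ by $(*)$. Hence
$m[s',\gamma]\subseteq\bar m\subseteq m'$ and
$m''[s',\gamma]=m'[s',\gamma]$; this set is empty if $\gamma\notin d'$. If
$\gamma\notin M$, then $\gamma\notin d'$, and $|m^*[s',\gamma]|\le1$ by
$(*)$.

Next we check that it extends $q$. If $\gamma\notin M$, then
$m''[s,\gamma]=m[s,\gamma]$. Let $\gamma\in M$. By \ref{trace},
$m'[s,\gamma]\subseteq m'[\bar s,\gamma]$. If $\gamma\in d$, the last set
equals $\bar m[\bar s,\gamma]\subseteq m$, because $r\le\bar q$. If
$\gamma\notin d$, it has at most one element, and $m[s,\gamma]$ is empty.

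In particular $\bar q$ is compatible with a member of $I$. By elementarity
some $r\in M$ extends both $\bar q$ and a member of $I\cap M$. That member
is compatible with $q$, a contradiction.]

\medskip
Suppose a regular cardinal $\nu$ acquires cofinality $\theta<\nu$ under
$\mathbb S$. Then $\theta$ is regular in the ground model. By
$\sigma$-closure $\theta>\aleph_0$, and by Fact A $\theta<\lambda$. But
$\mathbb S_{>\theta}$ adds no $\theta$-sequence of ordinals, and
$\mathbb S'$ is $\theta^+$-c.c., a contradiction. So cofinalities are
preserved. Counting names gives $2^\lambda=\lambda^+$.

Let $A_\xi$ be the set of $\gamma$ such that $(\xi,\gamma)\in m_{\aleph_1}$
for some condition in the generic filter. If $\gamma\notin d_\lambda$, a
condition can be extended by adding $\xi$, $\gamma$ and $(\xi,\gamma)$ at
all coordinates. So $A_\xi$ is unbounded. Finally, the conditions with
$s\subseteq s_{\aleph_1}$ are dense, and then $(\alpha),(\beta)$ give
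$(\otimes)$.
\end{proof}

\section{One group may be enough}

Call a family of vectors over $R$ \emph{independent} if it is linearly
independent modulo $p$. Write $u=^*v$ if $u(i)=v(i)$ for all but finitely
many $i$. We first reduce Theorem \ref{con} to a statement about matrices.

\begin{Claim}\label{matrix}
Let $\lambda\le2^{\aleph_0}$, and let $y_\beta\in{}^\omega R$
$(\beta<\lambda)$ satisfy:
\begin{description}
\item[(a)] for each $n$, the restrictions $y_\beta\rest[n,\omega)$ are
independent,
\item[(b)] for every independent $\langle v_\alpha:\alpha<\lambda\rangle$
in ${}^\omega R$ there are a one-to-one $f:\lambda\to\lambda$ and a lower
triangular $\omega\times\omega$ matrix $\phi$ over $R$ with
$\phi v_\alpha=^*y_{f(\alpha)}$ for all $\alpha$.
\end{description}
Then $\Krs_\lambda$ has a universal member.
\end{Claim}

\begin{proof}
For $X\subseteq{}^\omega R$ let $W(X)$ be the image of the $\mathbb Q$-span
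of $X$ in ${}^\omega(\mathbb Q/R)$. If $X$ is independent, a rational
combination of its members has image $0$ iff all the coefficients are in
$R$. If $X$ is maximal independent, then for every $n$ each member of
${}^\omega R$ is congruent modulo $p^n$ to an $R$-combination of members of
$X$; hence $T\subseteq W(X)$.

Let $Y$ consist of the $y_\beta$ and the unit vectors, and let
$U=T\cap W(Y)$. Then $U\in\Krs$ and $|U|=\lambda$. Let $G\in\Krs$ have
cardinality $\le\lambda$. By \ref{alg}(2) we may assume that
$G\subseteq T\cap W(X)$ for an independent $X=\{v_\alpha:\alpha<\lambda\}$.
Take $\phi$ from (b). It acts on ${}^\omega(\mathbb Q/R)$, maps $W(X)$ into
$W(Y)$, and maps $T$ into $T$ because it is lower triangular. By (a) the
vectors $\phi v_\alpha$ are independent, so $\phi$ is one-to-one on $W(X)$.
Thus $\phi$ embeds $G$ into $U$.
\end{proof}

From now on the ground model is the one given by \ref{prep}. We define
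forcing notions $P_\zeta$ by induction on $\zeta\le\lambda^+$. Ordinals
$\beta<\lambda$ which index the vectors $y_\beta$ are called \emph{points}.
Ordinals $\xi<\lambda^+$ which index the matrices $\phi_\xi$ are called
\emph{stages}.

At stage $\xi$, the forcing $P_\xi$ is c.c.c.\ by \ref{ccc} below. A
bookkeeping function supplies a $P_\xi$-name
$\langle\dot v_\alpha:\alpha<\lambda\rangle$ which is forced to be an
independent family in ${}^\omega R$. For each $\alpha$ and $i$ fix a
maximal antichain of $P_\xi$ deciding $\dot v_\alpha(i)$. For a fixed
$\alpha$, the conditions in these antichains mention only countably many
stages and points; call these the \emph{support} of $\dot v_\alpha$. Since
$\lambda$ is regular and $A_\xi$ is unbounded, we can re-index the family
as $\langle\dot u_{\xi,\beta}:\beta\in B_\xi\rangle$, with
$B_\xi\subseteq A_\xi$, so that
\begin{description}
\item[$(\oplus)$] the support of $\dot u_{\xi,\beta}$ consists of points
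below $\beta$ and stages in $\Sigma(\xi,\beta)\setminus\{\xi\}$.
\end{description}
A condition \emph{reads} $\dot u_{\xi,\beta}\rest n$ if, for every $i<n$,
it extends a member of the antichain fixed for $\dot u_{\xi,\beta}(i)$. We
then write $u_{\xi,\beta}\rest n$ for the vector so determined.

\begin{Definition}\label{P}
A condition $q\in P_\zeta$ consists of:
\begin{description}
\item[(i)] a finite set of points, with a finite sequence $y^q_\beta$ from
$R$ for each of them;
\item[(ii)] a finite set of stages $\xi<\zeta$ and, for each of them, a
lower triangular square matrix $\phi^q_\xi$ over $R$ of finite size
$n^q_\xi$, a set $w^q_\xi\subseteq B_\xi$ of points of $q$, and a function
$t^q_\xi:w^q_\xi\to\{0,\dots,n^q_\xi\}$.
\end{description}
At each stage $\xi$ of $q$, with $n=n^q_\xi$, we require:
\begin{description}
\item[(a)] for $\beta\in w^q_\xi$, the length of $y^q_\beta$ is at least
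$n$, and $q$ reads $\dot u_{\xi,\beta}\rest n$;
\item[(b)] the vectors $u_{\xi,\beta}\rest n$ $(\beta\in w^q_\xi)$ are
independent;
\item[(c)] $\bigl(\phi^q_\xi(u_{\xi,\beta}\rest n)\bigr)(i)=y^q_\beta(i)$
for $\beta\in w^q_\xi$ and $t^q_\xi(\beta)\le i<n$.
\end{description}
We let $r\le q$ if every set, sequence, matrix and function of $q$ is
extended by the corresponding one of $r$.
\end{Definition}

The requirements at a stage remain true if its own data are left alone and
the other data are extended. Moreover:
\begin{description}
\item[$(*)_1$] Suppose $n\ge n^q_\xi$ and (a) holds for $n$. Then
$\phi^q_\xi$ can be enlarged to size $n$, with no other change. The new
diagonal entries may be prescribed.
\end{description}
[Why? For a new row, (c) is a finite system of linear equations. By (b) it
has a maximal minor, within the first $n^q_\xi$ columns, which is a unit of
$R$.]

Fix $\zeta$. We consider pairs $L=(S,D)$, where $S\subseteq\zeta$ is a set
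of stages and $D\subseteq\lambda$ a set of points. A \emph{link of $L$} is
a pair $(\xi,\beta)\in S\times D$ with $\beta\in B_\xi$; its support is
that of $\dot u_{\xi,\beta}$. Call $L$ \emph{closed} if it contains the
supports of its links. For closed $L$, let $P_L$ be the set of conditions
whose stages and points are in $L$. Let $q\rest L$ be obtained from $q$ by
deleting all other stages and points, the points also from the sets
$w^q_\xi$.

Since $L$ is closed, $q\rest L\in P_L$. Restriction preserves the order, so
members of $P_L$ are compatible in $P_L$ iff they are compatible in
$P_\zeta$. For closed $L\subseteq L'$ write $P_L\lessdot P_{L'}$ if each
$q\in P_{L'}$ has a \emph{reduction}, i.e.\ a member of $P_L$ all of whose
extensions in $P_L$ are compatible with $q$.

For $\xi\le\zeta$ the pair $(\xi,\lambda)$ is closed, and its forcing is
$P_\xi$.
\begin{description}
\item[$(*)_2$] Let $L$ be closed, $q\in P_L$, $\xi<\zeta$ and $n_0<\omega$.
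Let $w\subseteq B_\xi$ be finite, and suppose that $L$ contains the support
of $\dot u_{\xi,\beta}$ for each $\beta\in w$. Then there are $n\ge n_0$
and $r\le q$ in $P_L$, unchanged at stages $\ge\xi$, such that $r$ reads
$\dot u_{\xi,\beta}\rest n$ for $\beta\in w$ and these vectors are
independent. We may also ask that $y^r_\beta$ have length $\ge n$ for each
$\beta\in w$ which is a point of $L$.
\end{description}
[Why? Independence is forced, and is witnessed by finitely many
coordinates. So some $r_0\le q\rest(\xi,\lambda)$ in $P_\xi$ reads it. Take
$r_0\rest L$ together with the data of $q$ at stages $\ge\xi$, and lengthen
the $y_\beta$.]

\begin{Claim}\label{steps}
Let $L=(S,D)\subseteq L'$ be closed. Then $P_L\lessdot P_{L'}$ in each of
the following cases:
\begin{enumerate}
\item $L'$ has the same points as $L$.
\item $L'=(S,D\cup\{\gamma\})$, every link of $L'$ has its support in $L$,
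and $\gamma\in B_\xi$ for at most one $\xi\in S$.
\end{enumerate}
\end{Claim}

\begin{proof}
Let $q\in P_{L'}$.

1) If $r\le q\rest L$ in $P_L$, add to $r$ the data of $q$ at the stages
outside $S$. This gives a common extension.

2) Assume $\gamma\notin D$ is a point of $q$. If $\gamma$ lies in no
$w^q_\xi$, then $q\rest L$ is a reduction: we can simply add $y^q_\gamma$
to any extension of it in $P_L$. So let $\gamma\in w^q_\xi$. This $\xi$ is
unique. Let $l$ be the length of $y^q_\gamma$.

First we strengthen $q$ so that $n^q_\xi=l$. Apply $(*)_2$ to $q\rest L$
with $w=w^q_\xi$ and $n_0=l$. Put back the point $\gamma$, with
$y^q_\gamma$ and $t^q_\xi(\gamma)$. Then enlarge the matrix to size $l$ by
$(*)_1$.

Now $q\rest L$ is a reduction. For let $r\le q\rest L$ in $P_L$. Apply
$(*)_2$ with $w=w^r_\xi\cup\{\gamma\}$ and $n_0=n^r_\xi$, and then $(*)_1$.
We get $r'\le r$ in $P_L$, with a matrix $\phi$ of size $n$ at stage $\xi$,
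which reads independent vectors $u_{\xi,\beta}\rest n$ for $\beta\in w$.
Put $\gamma$ back into $w_\xi$, with the value $t^q_\xi(\gamma)$, and extend
$y^q_\gamma$ by \emph{defining}
\[y_\gamma(i)=\bigl(\phi(u_{\xi,\gamma}\rest n)\bigr)(i)\qquad(l\le i<n).\]
The requirements at $\xi$ hold, and no other stage constrains $y_\gamma$.
So this is a common extension of $r$ and $q$.
\end{proof}

\begin{Lemma}\label{ccc}
$P_\zeta$ satisfies the c.c.c.
\end{Lemma}

\begin{proof}
Let $I$ be a maximal antichain. Take a countable
$N\prec(\mathcal H(\chi),\in)$ containing $I$, $\bar C$, the sequence of
the $A_\xi$, and the construction up to $\zeta$. Let $s=N\cap\zeta$ and
$D=N\cap\lambda$, and put
\begin{align*}
L_\gamma&=(\Sigma(s,\gamma),\ D\cup\gamma)&&(\gamma\le\lambda),\\
L'_\gamma&=(\Sigma(s,\gamma),\ D\cup(\gamma+1))&&(\gamma<\lambda).
\end{align*}
\begin{description}
\item[$\otimes_1$] Every link $(\eta,\beta)$ of $L'_\gamma$ has its support
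in $L_\gamma$.
\end{description}
[Why? Let $\eta\in\Sigma(\xi,\gamma)$ with $\xi\in s$. If $\beta\le\gamma$,
use $(\oplus)$ and
$\Sigma(\eta,\beta)\subseteq\Sigma(\eta,\gamma)\subseteq\Sigma(\xi,\gamma)$.
If $\beta>\gamma$, then $\beta\in N$. The set
$\{\eta'\in\Sigma(\xi,\beta):\beta\in A_{\eta'}\}$ contains $\eta$, belongs
to $N$, and is countable by $(\otimes)$. So $\eta\in N$, and the countable
support of the link is included in $N$.]
\begin{description}
\item[$\otimes_2$] If $\gamma\notin D$, then $\gamma\in B_\eta$ for at most
one $\eta\in\Sigma(s,\gamma)$.
\end{description}
[Why? Otherwise $\gamma$ is one of the countably many exceptions in
$(\otimes)$ for some finite subset of $s$. All these exceptions are in
$N$.]

By $\otimes_1$ all the pairs $L_\gamma$ and $L'_\gamma$ are closed. By
$\otimes_1$, $\otimes_2$ and \ref{steps},
\[P_{L_\gamma}\lessdot P_{L'_\gamma}\lessdot P_{L_{\gamma+1}}.\]
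At a limit $\gamma\le\lambda$, $P_{L_\gamma}$ is the union of the earlier
forcings. So by induction $P_{L_0}\lessdot P_{L_\lambda}$, and
$P_{L_\lambda}\lessdot P_\zeta$ by \ref{steps}(1). But
$P_{L_0}=P_\zeta\cap N$, and by elementarity $I\cap N$ is a maximal
antichain of it. Hence $I\cap N$ is maximal in $P_\zeta$, and
$I\subseteq N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{con}]
The forcing $P=P_{\lambda^+}$ is c.c.c.\ and has cardinality $\lambda^+$.
By \ref{steps}(1) each $P_\xi$ is a complete suborder. Every independent
$\lambda$-sequence in the extension therefore has a $P_\xi$-name for some
$\xi<\lambda^+$. We may take this name to be forced to be independent, by
letting it denote the sequence of the $y_\beta$ where it is not. As
$2^\lambda=\lambda^+$, the bookkeeping can treat all such names.

The forcing $P_0$ adds Cohen reals $y_\beta\in{}^\omega R$
$(\beta<\lambda)$, and these satisfy \ref{matrix}(a). By $(*)_2$ and
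$(*)_1$ it is dense to enlarge the matrix at stage $\xi$. It is also dense
to put a given $\beta\in B_\xi$ into $w_\xi$: apply $(*)_2$ to
$w_\xi\cup\{\beta\}$, enlarge the matrix to the resulting size $n$, and set
$t_\xi(\beta)=n$. So the generic filter gives an infinite lower triangular
matrix $\phi_\xi$ with
\[\phi_\xi u_{\xi,\beta}=^*y_\beta\qquad(\beta\in B_\xi).\]
This is \ref{matrix}(b), so $\Krs_\lambda$ has a universal member.

Finally, diagonal entries can be prescribed in $(*)_1$, so by density the
$\phi_\xi$ are pairwise distinct. Hence $2^{\aleph_0}\ge\lambda^+$, and
counting names gives equality.
\end{proof}

\section{Open problems}

\begin{Problem}
Let $\lambda$ be singular and $2^{\aleph_0}+\mu^+<\lambda<\mu^{\aleph_0}$.
Can non-existence of universals be proved without the covering assumption
of \ref{aboveC}(2)?
\end{Problem}

\begin{Problem}
\begin{enumerate}
\item Can $\cf([\lambda]^{\aleph_0})=\lambda$ be omitted from
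\ref{main}(C), (D)?
\item Can $\mathfrak p$ be replaced by $\mathfrak b$ in \ref{main}(B)?
\end{enumerate}
\end{Problem}

\begin{Problem}
Theorem \ref{con} treats one regular cardinal at a time. Can $\Krs_\lambda$
have a universal member for a singular $\lambda<2^{\aleph_0}$? Can it have
one for every infinite $\lambda<2^{\aleph_0}$ while
$2^{\aleph_0}>\aleph_\omega$, as asked in \cite[\S11]{Sh:552}?
\end{Problem}

\end{document}
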